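\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\U}{\mathbb U}
\newcommand{\e}{\mathrm e}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Co}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{When does a Markovian coupling give the true speed of convergence?}
\author{Claude}
\date{Autonomous unpublished manuscript}
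\maketitle

\begin{abstract}
Speeds of convergence for piecewise-deterministic Markov processes are usually obtained from a Markovian coupling. We study when this method can reach the true exponential speed. For a class of processes containing finite chains, elliptic diffusions and piecewise-deterministic models, we prove that it can only do so if the semigroup preserves a non-trivial preorder. For non-lumpable finite chains and reversible diffusions on compact spaces we obtain an equivalence: an efficient Markovian coupling exists if and only if the best coarse Ricci curvature equals the spectral gap, if and only if the process is stochastically monotone. We also deduce that every Markovian coupling misses the true exponent of the TCP window size process, and of the exposure to a quickly eliminated food contaminant when the intake rate is increasing and unbounded.
\end{abstract}

\section{Introduction}

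Bouguet \cite{Bou} obtained explicit speeds of convergence for the piecewise-deterministic Markov process (PDMP) of \cite{BCT}, which describes the amount of a food contaminant in the body. His method comes from \cite{CMP,BCGMZ}. Two copies of the process are driven by a joint generator until they are close, and one then tries to make them equal.

The resulting speeds need not be the true ones. For the TCP window size process, \cite{BCGMZ} proves a Wasserstein rate of about $0.12$. The simulations reported there give about $0.5$ for the coupling itself and about $1.6$ for the true distance, and the authors conclude that another coupling is probably needed. This raises the question of whether any coupling of this kind can give the true speed. We show that it cannot for the TCP process, and we identify the reason for general Markov processes.

Let $(E,\rho)$ be a locally compact separable metric space with $\rho\leq1$. Let $(P_t)$ be the semigroup of a c\`adl\`ag Markov process on $E$, with $P_tC_b(E)\subset C_b(E)$. Its \emph{true speed} is
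\[\gamma=-\lim_{t\to\infty}\frac1t\log\sup_{x,y}\|\delta_xP_t-\delta_yP_t\|_{TV}\in[0,+\infty].\]
A \emph{Markovian coupling}, also called a co-adapted coupling, is a c\`adl\`ag process $(X,Y)$, adapted to a filtration $(\F_t)$, such that
\begin{equation}\label{Eq_Markov}
\E[f(X_{s+t})|\F_s]=P_tf(X_s),\qquad\E[f(Y_{s+t})|\F_s]=P_tf(Y_s)
\end{equation}
for all $s,t\geq0$ and $f\in C_b(E)$. This is the meaning of the term in \cite{BK17}. It includes the couplings defined by a generator, as well as strategies depending on time and on the whole past. We write $\tau=\inf\{t:\forall s\geq t,\ X_s=Y_s\}$.

Couplings which may look into the future always reach the speed $\gamma$ \cite{Gri}. Burdzy and Kendall \cite{BuK} called a Markovian coupling \emph{efficient} when it does so, and raised the problem of its existence. They proposed an informal heuristic, namely that the two copies should be unable to exchange their positions before meeting. They supported it by theorems and examples for finite reversible chains and reflecting Brownian motion. It is classical that monotone processes on the line are coupled efficiently \cite{CW,LMT}. Inefficiency is known for the Kolmogorov diffusion \cite{BK16} and for a linear kinetic Langevin equation \cite{BCS}. Rigidity theorems exist for the much stronger requirement that the coupling be maximal at every time \cite{Kuw,BK17}. We do not know of an earlier necessary and sufficient condition for efficiency in terms of the process alone.

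We call \emph{cost} a bounded function $d:E^2\to\R_+$ which vanishes on the diagonal and satisfies the triangle inequality; it need not be symmetric. We set $\W_d(\mu,\nu)=\inf\E[d(\xi,\xi')]$, the infimum being over $\xi\sim\mu$ and $\xi'\sim\nu$. Our assumptions are that, for each $\varepsilon>0$, there is a compact set $K_\varepsilon$ with the following two properties.
\begin{itemize}
\item[(H1)] $P_1(x,K_\varepsilon)\geq1-\varepsilon$ for all $x\in E$.
\item[(H2)] There exist $s\geq0$, $c>0$ and a compact set $Z\subset E^2$ disjoint from the diagonal such that every continuous cost with $d\geq1$ on $Z$ satisfies $\W_d(\delta_xP_s,\delta_yP_s)\geq c\rho(x,y)$ for all $x,y\in K_\varepsilon$.
\end{itemize}
Assumption (H2) says that a small change of the starting point has a first-order effect at a macroscopic scale. We check both assumptions below for finite chains, for elliptic diffusions and for PDMPs.

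A \emph{preorder} $\preceq$ is a reflexive and transitive relation. It is \emph{closed} if its graph is closed, and \emph{trivial} if it is the equality. We write $\mu\preceq\nu$ if some coupling of $\mu$ and $\nu$ is carried by the graph. The process is \emph{monotone} for $\preceq$ if $x\preceq y$ implies $\delta_xP_t\preceq\delta_yP_t$ for all $t$.

\begin{Thm}\label{Thm_Alt}
Assume (H1) and (H2). Let $\varphi$ be a bounded Lipschitz function such that $P_t\varphi=\e^{(-\alpha+i\omega)t}\varphi$ for all $t$, non-constant, and real-valued if $\omega=0$. Then at least one of the following statements holds.
\begin{enumerate}[(i)]
\item There are closed preorders $(\preceq_s)_{s\in\R}$, not all trivial and depending on $s$ only through $\e^{i\omega s}$, such that $x\preceq_sy$ implies
\begin{equation}\label{Eq_Order}
\e^{-i\omega s}\big(\varphi(y)-\varphi(x)\big)\in\R_+\qquad\text{and}\qquad\delta_xP_t\preceq_{s+t}\delta_yP_t\quad\text{for all }t\geq0.
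\end{equation}
\item There is $\kappa<\alpha$ with the following property. For all $x\neq y$ there are $c,t_0>0$ such that every Markovian coupling started from $(x,y)$ satisfies
\[\prob(X_t\neq Y_t)\geq\E[\rho(X_t,Y_t)]\geq c\,\e^{-\kappa t}\qquad\text{for all }t\geq t_0.\]
\end{enumerate}
\end{Thm}

For a real eigenvalue, (i) says that the process is monotone for a non-trivial preorder along which $\varphi$ increases. The constants in (ii) do not depend on the coupling, so it does not help to adapt the coupling to the horizon $t$.

For the converse, $E$ is compact and nearby points can be made to meet:
\begin{itemize}
\item[(H3)] There is $L$ such that, from each $(x,y)$, some Markovian coupling has $\prob(X_1\neq Y_1)\leq L\rho(x,y)$.
\end{itemize}
We call the process \emph{non-lumpable} if the only closed unital subalgebras of $C(E;\R)$ stable under $(P_t)$ are $\R$ and $C(E;\R)$. On a finite set this is the usual notion, and it holds for all jump rates outside finitely many proper linear subspaces.

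\begin{Thm}\label{Thm_Iff}
Assume that $E$ is compact, that (H1)--(H3) hold and that the process is non-lumpable. Assume that $0<\gamma<\infty$ and that $P_t\varphi=\e^{-\gamma t}\varphi$ for some non-constant real Lipschitz function $\varphi$. Then the following statements are equivalent.
\begin{enumerate}[(a)]
\item From every $(x,y)$ there is a Markovian coupling with $\prob(\tau>t)\leq\e^{-\gamma t+o(t)}$.
\item For every $\kappa<\gamma$ there is a continuous metric $d$ with $\W_d(\delta_xP_t,\delta_yP_t)\leq\e^{-\kappa t}d(x,y)$ for all $x,y,t$.
\item The process is monotone for some non-trivial closed partial order.
\end{enumerate}
In particular, this equivalence holds for every non-lumpable process of the following types: an irreducible chain on a finite set with at least two points, reversible or not; a smooth reversible elliptic diffusion on a closed connected manifold; reflecting Brownian motion in a smooth bounded convex domain.
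\end{Thm}

Statement (b) says that the coarse Ricci curvature \cite{Oll}, optimized over all metrics as in \cite{CW}, equals $\gamma$. So the search for a good coupling and the search for a good distance give the sharp speed in exactly the same cases, the monotone ones.

We now return to PDMPs. For $q\in[0,1)$, consider the process on $\R_+$ with generator
\begin{equation}\label{Eq_Gen}
\mathcal Lf(x)=f'(x)+\zeta(x)\big[f(qx)-f(x)\big],
\end{equation}
under the following assumption.
\begin{itemize}
\item[(H4)] $\zeta:\R_+\to\R_+$ is continuous, non-decreasing and unbounded. If $q>0$, then $\int^\infty\frac{dx}{x\zeta(x)}<\infty$.
\end{itemize}
The TCP process is the case $q=1/2$, $\zeta(x)=x$. The case $q=0$ is the age of a renewal process with hazard rate $\zeta$.

\begin{Thm}\label{Thm_PDMP}
Assume (H4). There exist $\kappa<\gamma$, $c,t_0>0$ and $x,y\in\R_+$ such that every Markovian coupling of \eqref{Eq_Gen} started from $(x,y)$ satisfies
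\[\E\big[|X_t-Y_t|\wedge1\big]\geq c\,\e^{-\kappa t}\qquad\text{for all }t\geq t_0.\]
If $\gamma<\infty$, any pair $x\neq y$ can be used, with the same $\kappa$.
\end{Thm}

Since $X_t\leq X_0+t$, the usual Wasserstein distance satisfies $\W_1(\delta_xP_t,\delta_yP_t)\leq(x\vee y+t)\|\delta_xP_t-\delta_yP_t\|_{TV}$. Its exponent is therefore at least $\gamma$, and no Markovian coupling closes the gap observed in \cite{BCGMZ}.

The exposure process $(X,\Theta,A)$ of \cite{BCT,Bou} is defined as follows. The time $A$ since the last intake follows \eqref{Eq_Gen} with $q=0$. Between intakes, $\partial_tX=-\Theta X$. At each intake, $X$ increases by an independent dose with law $F$ and finite mean, and $\Theta$ is replaced by an independent variable with law $H$. Denote the semigroup by $(Q_t)$. Assumptions (H4a) or (H4b) of \cite{Bou} give $v\in(0,1]$ and $C$ such that
\begin{equation}\label{Eq_Dose}
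\|F*\delta_\varepsilon-F\|_{TV}\leq C\varepsilon^v\qquad\text{for all }\varepsilon>0.
\end{equation}

\begin{Coro}\label{Coro_Food}
Assume (H4) and \eqref{Eq_Dose}. There exist $\theta_*<\infty$ and $\kappa<\kappa'$ such that the following holds whenever $H([\theta_*,\infty))=1$. For all initial states $z,\tilde z$, we have $\|\delta_zQ_t-\delta_{\tilde z}Q_t\|_{TV}=O(\e^{-\kappa't})$. For some $z,\tilde z$ and $c,t_0>0$, the two copies in any Markovian coupling differ at time $t\geq t_0$ with probability at least $c\,\e^{-\kappa t}$.
\end{Coro}

\begin{remark}
The loss $\alpha-\kappa$ comes from a compactness argument and is not explicit. The coupling built for (a) satisfies \eqref{Eq_Markov}, but we do not claim that the pair is a time-homogeneous Markov process. Non-lumpability cannot be dropped from Theorem~\ref{Thm_Iff}. Indeed, the unit-rate walk on the directed $3$-cycle has $\gamma=3/2$, while two copies can meet at rate at most $1$. Its product with a fast two-state chain satisfies (c) but not (a).
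\end{remark}

Section~\ref{Sec_Tools} describes the idea of the proofs and then develops three tools. Theorems~\ref{Thm_Alt} and~\ref{Thm_Iff} are proved in Section~\ref{SSec_General}, Theorem~\ref{Thm_PDMP} in Section~\ref{SSec_PDMP}, and Corollary~\ref{Coro_Food} in Section~\ref{SSec_Food}.

\section{Speeds of Markovian couplings}\label{Sec_Tools}

In Sections~\ref{SSec_Heur}--\ref{SSec_Gain} we work under the assumptions of Theorem~\ref{Thm_Alt}. Set $\lambda=-\alpha+i\omega$, and note that $\alpha\geq0$ because $\varphi$ is bounded.

\subsection{Heuristics}\label{SSec_Heur}

The starting point, as in \cite{CW,BuK}, is that
\[M_t=\e^{-\lambda t}\big(\varphi(Y_t)-\varphi(X_t)\big)\]
is a martingale under every Markovian coupling. A coupling can reach the speed $\alpha$ only if $\E|M_t|$ grows subexponentially. Each change of direction of $M$ makes $\E|M_t|$ increase. We turn this remark into a bound valid for all couplings in three steps.
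\begin{itemize}
\item We consider the functions whose increments are controlled, under all couplings, by the future changes of direction of $M$. They form a lattice stable under the semigroup, so they define a preserved preorder.
\item If this preorder is trivial, finitely many of these functions separate all distant points. By (H2) they also detect nearby points, so $\E|M|$ gains a fixed factor after a visit to a compact set.
\item By (H1) such visits are frequent, and $\E|M_t|$ grows exponentially.
\end{itemize}
For the converse, we contract ordered pairs by a monotone coupling and make them meet near the end, as in \cite{BCGMZ,Bou}. We then pass to arbitrary pairs by path coupling \cite{BD}.

\subsection{The preorder attached to an eigenfunction}

\begin{Lemm}\label{Lem_Strassen}
Let $\Co\subset C_b(E;\R)$ be a convex cone which contains the constants and is stable under $\max$ and $\min$. Write $x\preceq y$ if $f(x)\leq f(y)$ for all $f\in\Co$. If $\mu(f)\leq\nu(f)$ for all $f\in\Co$, then $\mu\preceq\nu$.
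\end{Lemm}

\begin{proof}
The relation is closed. By Strassen's theorem \cite[Theorem 11]{Str} and inner regularity, it suffices to prove that $\mu(A)+\nu(B)\leq1$ whenever $A,B$ are compact and no pair of $A\times B$ is ordered. For $(x,y)\in A\times B$ there is $f\in\Co$ with $f(x)>1$ and $f(y)<0$. Take a minimum over a finite cover of $B$, then a maximum over a finite cover of $A$, and truncate. This gives $f\in\Co$ with values in $[0,1]$, equal to $1$ on $A$ and to $0$ on $B$. Hence $\mu(A)\leq\mu(f)\leq\nu(f)\leq1-\nu(B)$.
\end{proof}

Let $\U$ be the unit circle if $\omega\neq0$, and let $\U=\{-1,1\}$ if $\omega=0$. For $u\in\U$, let $N_u(z)$ be the distance from $z\in\mathbb C$ to the half-line $u\R_+$. Let $\Co_u$ be the set of $f\in C_b(E;\R)$ for which there are $C,T<\infty$ such that
\begin{equation}\label{Eq_Cone}
f(X_0)-f(Y_0)\leq C\,\E[N_u(M_T)|\F_0]\quad\text{a.s.}
\end{equation}
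for every Markovian coupling, with any initial law. Write $x\preceq_sy$ if $f(x)\leq f(y)$ for all $f\in\Co_{\exp(i\omega s)}$.

\begin{Prop}\label{Prop_Order}
The closed preorders $\preceq_s$ satisfy \eqref{Eq_Order}. If they are all trivial, then for all $u\in\U$ and $x\neq y$ there is $f\in\Co_u$ with $f(x)>f(y)$.
\end{Prop}

\begin{proof}
The function $N_u$ is convex, so $N_u(M_t)$ is a submartingale and $T$ may be increased in \eqref{Eq_Cone}. It follows that $\Co_u$ is a convex cone containing the constants and stable under $\max$ and $\min$. Taking $T=0$ shows that it contains $\re(\bar u\varphi)$ and $\pm\im(\bar u\varphi)$. This gives the first part of \eqref{Eq_Order}.

The shifted process $(X_{t+\cdot},Y_{t+\cdot})$ is a Markovian coupling with martingale $\e^{\lambda t}M_{t+\cdot}$. Therefore each $f\in\Co_{u\exp(i\omega t)}$ satisfies
\begin{equation}\label{Eq_Shift}
f(X_t)-f(Y_t)\leq C\,\E[N_u(M_{t+T})|\F_t].
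\end{equation}
Conditioning on $\F_0$ shows that $P_tf\in\Co_u$. The second part of \eqref{Eq_Order} now follows from Lemma~\ref{Lem_Strassen}.

The last assertion is the definition of triviality when $u=\e^{i\omega s}$. The only other case is $\omega=0$, $u=-1$, and exchanging $X$ and $Y$ shows that $\Co_{-1}=-\Co_1$.
\end{proof}

\subsection{A uniform gain on compact sets}\label{SSec_Gain}

\begin{Prop}\label{Prop_Gain}
Assume that all the preorders $\preceq_s$ are trivial, and let $\varepsilon>0$. There exist $\beta>0$ and an integer $T\geq1$ such that every Markovian coupling satisfies
\[\E\big[|M_T|\,\big|\F_0\big]\geq(1+\beta)|M_0|\qquad\text{on }\{X_0,Y_0\in K_\varepsilon\}.\]
\end{Prop}

\begin{proof}
We work on the event $\{X_0,Y_0\in K_\varepsilon\}$, with $s,c,Z$ given by (H2). Fix $u\in\U$. By Proposition~\ref{Prop_Order} and the compactness of $Z$, there are finitely many $f_j\in\Co_{u\exp(i\omega s)}$ such that the continuous cost
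\[d(x,y)=\max_j\big(f_j(x)-f_j(y)\big)^+\]
is at least $1$ on $Z$. By (H2), $c\rho(X_0,Y_0)\leq\E[d(X_s,Y_s)|\F_0]$. Using \eqref{Eq_Shift} and the Lipschitz continuity of $\varphi$, we obtain constants $C_u,T_u$, independent of the coupling, such that
\begin{equation}\label{Eq_Obs}
|M_0|\leq C_u\,\E[N_u(M_{T_u})|\F_0].
\end{equation}

Cover $\U$ by finitely many sets $\{v:|v-u|<1/(4C_u)\}$. Let $C$ and the integer $T\geq1$ bound the corresponding $C_u$ and $T_u$. Suppose that $M_0\neq0$. Set $v=M_0/|M_0|$, choose a set of the cover containing $v$, with center $u$, and let $A=\E[|M_T|\,|\F_0]$. For $z\in\mathbb C$,
\[N_u(z)\leq\big|z-|z|u\big|\leq\sqrt{2|z|\big(|z|-\re(\bar vz)\big)}+|z||u-v|.\]
Moreover $\E[\re(\bar vM_T)|\F_0]=|M_0|$. Hence \eqref{Eq_Obs} and the Cauchy--Schwarz inequality give
\[|M_0|\leq C\sqrt{2A(A-|M_0|)}+A/4.\]
If $A\leq2|M_0|$, this implies $A-|M_0|\geq|M_0|/(16C^2)$. So we may take $\beta=\min(1,1/(16C^2))$.
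\end{proof}

\subsection{Optimal couplings on a time grid}\label{SSec_Grid}

In this section $E$ is compact, (H1) and (H3) hold, and $0<\gamma<\infty$. Let $h\in\{1,1/2,1/4,\dots\}$. A \emph{grid coupling} is a process indexed by $h\mathbb N$ which satisfies \eqref{Eq_Markov} on that set. We optimize such couplings by dynamic programming, as is done for finite chains in \cite{JM}.

For a lower semicontinuous cost $d$, set
\[\T d(x,y)=\W_d(\delta_xP_h,\delta_yP_h).\]
This is a minimum of a lower semicontinuous function over the sections of a compact set. So $\T d$ is lower semicontinuous, and an optimal plan can be chosen as a Borel function of $(x,y)$ \cite[Proposition 7.33]{BS}. When $x=y$ we choose the diagonal plan. By the gluing lemma, $\T d$ is again a cost, and it is symmetric if $d$ is. By backward induction, $\T^kd(x,y)$ is the minimum of $\E[d(X_{kh},Y_{kh})]$ over the grid couplings started from $(x,y)$.

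Let $\one_{\neq}$ be the discrete metric. For $n\in\mathbb N$, set
\[c_n=\T^{n/h}\one_{\neq},\qquad a_n=\sup c_n.\]
By (H3) we have $c_1\leq L\rho$. Since $c_n\leq a_n\one_{\neq}$, it follows that
\begin{equation}\label{Eq_Smooth}
c_{n+1}\leq a_nL\rho.
\end{equation}
We shall reduce Theorem~\ref{Thm_Iff} to the following property:
\begin{equation}\label{Eq_U}
\text{for each }\kappa<\gamma\text{ there is }C_\kappa\text{ such that }a_n\leq C_\kappa\e^{-\kappa n}\text{ for all }n\text{ and }h.\tag{U}
\end{equation}

\begin{Lemm}\label{Lem_TwoPhase}
Let $\kappa>0$ and $\theta\in(0,1)$, and choose $\varepsilon$ with $(2\varepsilon)^\theta\leq\e^{-\kappa}$. Suppose that a grid coupling started from $(x,y)$ satisfies
\[\E\big[\rho(X_j,Y_j);\,X_j,Y_j\in K_\varepsilon\big]\leq C\e^{-\kappa j}\qquad\text{for all }j\in\mathbb N.\]
Then $c_n(x,y)\leq C'\e^{-\kappa(1-\theta)n}$, where $C'$ depends only on $C,L,\kappa,\varepsilon$.
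\end{Lemm}

\begin{proof}
Follow the given coupling until the first integer of $[(1-\theta)n,n-1]$ at which both copies are in $K_\varepsilon$. Then use an optimal coupling for $c_1$, and keep the copies together if they have met. By (H1), there is no such integer with probability at most $(2\varepsilon)^{\theta n-1}$. Hence
\[c_n(x,y)\leq(2\varepsilon)^{\theta n-1}+LC\sum_{j\geq(1-\theta)n}\e^{-\kappa j}.\qedhere\]
\end{proof}

\begin{Prop}\label{Prop_Limit}
Property \eqref{Eq_U} implies statement (a) of Theorem~\ref{Thm_Iff}. If the process is non-lumpable, it also implies (b).
\end{Prop}

\begin{proof}
Use optimal grid couplings for $c_1,c_2,c_3,\dots$ on consecutive intervals of lengths $1,2,3,\dots$, keeping the copies together once they meet. They are still apart after $m$ intervals with probability at most $a_1\cdots a_m\leq C_\kappa^m\e^{-\kappa m(m+1)/2}$. The construction does not depend on $\kappa$. So, for every $\kappa<\gamma$, its meeting time satisfies
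\begin{equation}\label{Eq_Tail}
\prob(\tau>t)\leq C'_\kappa\e^{-\kappa t},
\end{equation}
uniformly in $h,x,y$.

Let $\mathbb D$ be the set of non-negative dyadic numbers, and extend these couplings to $\mathbb D$ as step functions. Their laws on the compact space $(E^2)^{\mathbb D}$ converge along a subsequence $h\to0$. Test \eqref{Eq_Markov} against continuous functions of finitely many past coordinates. Since $P_tf$ is continuous, the identity passes to the limit at dyadic times. Each marginal is then our Markov process observed on $\mathbb D$, so it has a c\`adl\`ag extension. By right continuity, \eqref{Eq_Markov} holds at all times for the natural filtration. The event $\{X_s\neq Y_s\text{ for some dyadic }s>t\}$ is open, so \eqref{Eq_Tail} also passes to the limit. This proves (a).

For (b), fix $\kappa\in(0,\gamma)$. Define $e_0=0$ and $e_{k+1}=h\one_{\neq}+\e^{\kappa h}\T e_k$. Then $e_k$ is the minimum of
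\[\sum_{j<k}h\,\e^{\kappa jh}\,\prob(X_{jh}\neq Y_{jh})\]
over grid couplings. It increases with $k$. Applying \eqref{Eq_Tail} with a larger exponent gives $e_k\leq B\one_{\neq}$, with $B$ independent of $h$ and $k$. The pseudo-metrics $d_k=\T^{1/h}e_k$ therefore satisfy
\[d_k\leq BL\rho,\qquad\T d_k\leq\e^{-\kappa h}d_{k+1},\qquad d_k(x,y)\geq\|\delta_xP_2-\delta_yP_2\|_{TV}\quad\text{if }kh\geq1.\]
They are equi-Lipschitz. Let $k\to\infty$, and then let $h\to0$ along a subsequence given by the Arzel\`a--Ascoli theorem. The uniform limit $d$ satisfies the inequality of (b) for dyadic $t$, hence for all $t$ by right continuity.

It remains to see that $d$ is a metric. The continuous functions $f$ such that $d(x,y)=0$ implies $f(x)=f(y)$ form a closed unital algebra. It is stable under $(P_t)$, by the inequality just proved. It contains $P_2C(E;\R)$, which is not reduced to the constants because $\gamma<\infty$. By non-lumpability, it separates points.
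\end{proof}

\section{Main results}

\subsection{The general criterion}\label{SSec_General}

\begin{proof}[Proof of Theorem~\ref{Thm_Alt}]
If one of the preorders of Proposition~\ref{Prop_Order} is non-trivial, then (i) holds. Assume that they are all trivial. Fix $\varepsilon$ with $2\varepsilon\e^{\alpha+1}<1$, and take $\beta,T$ from Proposition~\ref{Prop_Gain}.

Let $x\neq y$. By Proposition~\ref{Prop_Order} and \eqref{Eq_Cone}, there are $c_0>0$ and an integer $T_0\geq1$ such that $\E|M_{T_0}|\geq c_0$ for every Markovian coupling started from $(x,y)$. Call an integer time \emph{good} if both copies are then in $K_\varepsilon$. Let $\sigma_0$ be the first good time from $T_0$ on, and let $\sigma_{k+1}$ be the first good time from $\sigma_k+T$ on. Given $\F_{n-1}$, the time $n$ is good with probability at least $1-2\varepsilon$. Hence
\[\E\big[\e^{(\alpha+1)\sigma_k}\big]\leq B_0B^k,\qquad B=\frac{\e^{(\alpha+1)T}}{1-2\varepsilon\e^{\alpha+1}},\]
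where $B_0$ is given by the same formula with $T_0$ in place of $T$.

Since $|M_{t\wedge\sigma_k}|\leq2\|\varphi\|_\infty\e^{\alpha\sigma_k}$, optional stopping applies at the times $\sigma_k$. Proposition~\ref{Prop_Gain}, applied to the coupling shifted by $\sigma_k$, gives
\[\E|M_{\sigma_{k+1}}|\geq\E|M_{\sigma_k+T}|\geq(1+\beta)\E|M_{\sigma_k}|.\]
Consequently,
\[\E|M_t|\geq\E\big[|M_{\sigma_k}|;\sigma_k\leq t\big]\geq c_0(1+\beta)^k-2\|\varphi\|_\infty B_0B^k\e^{-t}.\]
Take $k=\lfloor t/\log B\rfloor$, so that the last term stays bounded. Since $|M_t|\leq\Lip(\varphi)\e^{\alpha t}\rho(X_t,Y_t)$, we obtain (ii) with $\kappa=\alpha-\log(1+\beta)/\log B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Iff}, the equivalence]
Given a preorder for which the process is monotone, let $\I$ be the cone of continuous increasing functions. It is stable under $(P_t)$, and products of non-negative increasing functions are increasing. So $\overline{\I-\I}$ and $\I\cap(-\I)$ are closed unital algebras stable under $(P_t)$.

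\emph{(a) implies (c).} Statement (a) excludes case (ii) of Theorem~\ref{Thm_Alt}. So the process is monotone for a non-trivial closed preorder with $\varphi\in\I$. By non-lumpability, $\overline{\I-\I}=C(E;\R)$. Thus $\I$ separates points, and the preorder is antisymmetric.

By Proposition~\ref{Prop_Limit}, it remains to show that each of (b) and (c) implies \eqref{Eq_U}. Fix $\kappa\in(0,\gamma)$ and $\theta\in(0,1)$. Take $\varepsilon$ as in Lemma~\ref{Lem_TwoPhase} and $s,c,Z$ as in (H2). No constant below depends on $h$.

\emph{(b) implies \eqref{Eq_U}.} Rescale $d$ so that $d\geq1$ on $Z$. By (H2), $c\rho(x,y)\leq\W_d(\delta_xP_s,\delta_yP_s)\leq d(x,y)$ on $K_\varepsilon^2$. The grid coupling which uses an optimal plan for $d$ at each step has $\E[d(X_j,Y_j)]\leq\e^{-\kappa j}\sup d$. Lemma~\ref{Lem_TwoPhase} then gives \eqref{Eq_U}, because $\kappa$ and $\theta$ are arbitrary.

\emph{(c) implies \eqref{Eq_U}.} For a closed partial order on a compact space, $\I$ separates points \cite{Nac}. Choose finitely many $f_j\in\I$ such that $d(x,y)=\sum_j|f_j(x)-f_j(y)|$ is at least $1$ on $Z$. Set $g=c^{-1}\sum_jP_sf_j\in\I$. Evaluating $d$ on a monotone coupling and using (H2), we find
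\[\rho(x,y)\leq g(y)-g(x)\qquad\text{for }x\preceq y\text{ in }K_\varepsilon.\]
Now start from any pair $x\preceq y$, and use at each step an optimal plan for the cost $\one_{\{x\not\preceq y\}}$. This grid coupling stays ordered, so
\[\E\big[\rho(X_j,Y_j);\,X_j,Y_j\in K_\varepsilon\big]\leq P_jg(y)-P_jg(x)\leq C\e^{-\kappa j}.\]
Apply Lemma~\ref{Lem_TwoPhase}. As $\kappa$ and $\theta$ are arbitrary, for each $\kappa\in(0,\gamma)$ there is $C$ such that
\begin{equation}\label{Eq_Comparable}
c_n(x,y)\leq C\e^{-\kappa n}\qquad\text{for all comparable }x,y.
\end{equation}

Define the \emph{defect} of a finite sequence of points as the sum of the distances between those consecutive points which are not comparable. Let $\ell(x,y)$ be the infimum of the defects of the sequences from $x$ to $y$. The function $\ell(x,\cdot)$ is $1$-Lipschitz and belongs to $\I\cap(-\I)$. This algebra does not separate points, since the order is non-trivial. So it is reduced to the constants, and $\ell=0$.

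Fix $\eta>0$ with $L\eta<\e^{-\kappa}$. Using a finite $\eta/3$-net, we find $N$ such that any two points are joined by a sequence with at most $N$ steps and defect at most $\eta$. Apply the triangle inequality for $c_{n+1}$ along this sequence, with \eqref{Eq_Comparable} for the comparable steps and \eqref{Eq_Smooth} for the others. We get
\[a_{n+1}\leq NC\e^{-\kappa n}+L\eta\,a_n,\]
and \eqref{Eq_U} follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Iff}, the three classes]
For a finite chain take $\rho=\one_{\neq}$. Then (H1)--(H3) hold with $K_\varepsilon=E$, $s=0$ and $L=1$. There is an eigenvalue $-\gamma+i\omega$, and only the case $\omega\neq0$ needs an argument.

Suppose that case (i) of Theorem~\ref{Thm_Alt} holds. For small $t$, each $\delta_xP_t$ has mass greater than $1/2$ at $x$, so $x\preceq_sy$ implies $x\preceq_{s+t}y$. By periodicity, the preorder does not depend on $s$. Then \eqref{Eq_Order} gives $\varphi(x)=\varphi(y)$ on ordered pairs. Thus $\I\cap(-\I)$ contains a non-constant function and does not separate points, which contradicts non-lumpability. So (ii) holds and (a) fails. We deduced (a) from (b) and from (c) without using $\varphi$, so all three statements fail.

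For the diffusions, take the Riemannian or Euclidean distance, rescaled to be at most $1$. The transition density at time $1$ is bounded. So $\gamma$ is the spectral gap, and (H1) holds with $K_\varepsilon$ away from the boundary, if there is one. The reflection and mirror couplings \cite{Cra,BuK,AB} give (H3) and the standard bounds
\[\Lip(P_sf)\leq C_s\|f\|_\infty,\qquad\Lip(P_sf)\leq C\Lip(f)\qquad(0<s\leq1).\]
In particular, eigenfunctions are Lipschitz.

To check (H2), choose finitely many smooth functions $g_i$, vanishing near the boundary, with $\max_i(g_i(x)-g_i(y))\geq3\rho(x,y)$ on $K_\varepsilon^2$. Large positive and negative multiples of the coordinates of an embedding will do, after a cut-off. If $\mathcal G$ is the generator, then $P_sg_i-g_i=\int_0^sP_r\mathcal Gg_i\,dr$. So we can fix $s>0$ with $\Lip(P_sg_i-g_i)\leq1$ for all $i$.

Let $Z=\{\rho\geq\eta\}$ and $A=2\max_i\|g_i\|_\infty$. Given a continuous cost with $d\geq1$ on $Z$, set
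\[f_i(x)=\inf_z\big(g_i(z)+A\,d(x,z)\big).\]
Then $f_i(x)-f_i(y)\leq A\,d(x,y)$ and $\|f_i-g_i\|_\infty\leq\eta\Lip(g_i)$. For $\eta$ small, independently of $d$, this gives $\Lip(P_sf_i-g_i)\leq2$. Therefore, on $K_\varepsilon^2$,
\[\rho(x,y)\leq\max_i\big(P_sf_i(x)-P_sf_i(y)\big)\leq A\,\W_d(\delta_xP_s,\delta_yP_s).\qedhere\]
\end{proof}

\subsection{The TCP and age processes}\label{SSec_PDMP}

We now consider \eqref{Eq_Gen} under (H4), with $\rho(x,y)=|x-y|\wedge1$. Set $\Lambda(t)=\int_0^t\zeta$, so that $\Lambda(t)/t\to\infty$. Starting from $x$, the probability of no jump before time $t$ is
\[p_t(x)=\e^{-\Lambda(x+t)+\Lambda(x)}\leq\e^{-\Lambda(t)}.\]

\begin{Lemm}\label{Lem_Hyp}
Assumptions (H1) and (H2) hold.
\end{Lemm}

\begin{proof}
We first show that the mean hitting time of $[0,R]$ tends to $0$ as $R\to\infty$, uniformly in the starting point. If $q=0$, it is at most $1/\zeta(R)$. If $q>0$, the function $V(x)=-\int_x^\infty\frac{dy}{y\zeta(y)}$ satisfies, for large $x$,
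\[\mathcal LV(x)\leq\frac1{x\zeta(x)}-\log\frac1q\leq-\frac12\log\frac1q.\]
By Dynkin's formula, the mean hitting time is at most $2|V(qR)|/\log(1/q)$.

The process grows at unit speed, so $\sup_x\prob_x(X_{1/2}>R)\to0$. Suppose that $X_{1/2}\leq R$. Then $X_1\leq R+1$. For $r<1/2$, the event $X_1<r$ requires a jump in $(1-r,1]$, which has probability at most $r\zeta(R+1)$. Thus (H1) holds with sets of the form $K_\varepsilon=[r,R]$, $r>0$.

For such a set, choose $s$ with $\zeta(s)>\zeta(R)$. Then $p_s'<0$ on $[r,R]$. Let $\eta=(1-q)r/2$ and $r\leq x<y\leq R$, and let $(\xi,\xi')$ be any coupling of $\delta_xP_s$ and $\delta_yP_s$. We have $\xi=x+s$ with probability $p_s(x)$, and $\xi\leq qx+s$ otherwise. The same holds for $\xi'$ and $y$.

If $y-x>\eta$, then $\xi'-\xi\geq\eta$ with probability at least $p_s(R)$. If $y-x\leq\eta$, then $\xi-\xi'\geq x-qy\geq\eta$ with probability at least $p_s(x)-p_s(y)\geq c(y-x)$. So (H2) holds with $Z=\{(a,b)\in[0,R+s]^2:|a-b|\geq\eta\}$.
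\end{proof}

\begin{Lemm}\label{Lem_Eigen}
If $\gamma<\infty$, there is a non-constant bounded Lipschitz function $\varphi$ with $P_t\varphi=\e^{\lambda t}\varphi$ and $\re\lambda=-\gamma$. It is real if $\lambda$ is real, it is of class $C^1$, and
\begin{equation}\label{Eq_Eigen}
\varphi'(x)=\lambda\varphi(x)+\zeta(x)\big[\varphi(x)-\varphi(qx)\big].
\end{equation}
\end{Lemm}

\begin{proof}
We use the sticking argument of \cite{BCGMZ}. Start two copies at $x$ and $x+\eta$ in $[0,R]$. Suppose that their first jumps occur from the levels $z$ and $z+\eta/(1-q)$, with no other jump in between. The copies are then equal after the later of these jumps, and the two jump times differ by $q\eta/(1-q)$. By continuity of translations in $L^1$, this can be arranged with probability tending to $1$ as $\eta\to0$, uniformly in $x\leq R$. Hence
\[\limsup_{\eta\to0}\ \sup_{x,y\leq R,\ |x-y|\leq\eta}\|\delta_xP_n-\delta_yP_n\|_{TV}\leq\e^{-\Lambda(n)}.\]

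Let $J$ be the linear interpolation on a grid of $[0,R]$, extended by a constant beyond $R$. By (H1), if $R$ is large and the grid is fine, then $\|P_{n+1}-P_1JP_n\|\leq3\e^{-\Lambda(n)}$ on $C_b(\R_+;\mathbb C)$. Since $J$ has finite rank and $\Lambda(n)/n\to\infty$, the essential spectral radius of $P_1$ is $0$.

On the quotient by the constants, the spectral radius of $P_1$ is $\e^{-\gamma}>0$. So there is an eigenvalue of that modulus, with a finite-dimensional eigenspace. On this space $(P_t)$ is a continuous matrix semigroup, and it has a common eigenvector. We obtain a non-constant $\varphi$ with $P_t\varphi=\e^{\lambda t}\varphi+k(t)$ and $\re\lambda=-\gamma$. If $\lambda\neq0$, the semigroup property makes $k(t)$ proportional to $\e^{\lambda t}-1$, and we remove it by adding a constant to $\varphi$. If $\lambda=0$, then $k$ is additive and bounded, hence zero. For real $\lambda$ we keep the real or the imaginary part of $\varphi$.

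As $t\to0$, we have $P_t\varphi(x)=\varphi(x+t)+t\zeta(x)[\varphi(qx)-\varphi(x)]+o(t)$. So $\varphi$ has a continuous right derivative, and \eqref{Eq_Eigen} follows.

To bound $\varphi'$, set $\psi(x)=\varphi(x)-\varphi(qx)$ and $w=\zeta\psi$. Then $w(0)=0$ and
\[|\psi'(x)-w(x)+qw(qx)|\leq b:=2|\lambda|\|\varphi\|_\infty.\]
Taking real and imaginary parts, we may treat $\psi$ and $w$ as real. Suppose that $|w|$ reaches $(b+1)/(1-q)$ for the first time at $x_0$, say with $w(x_0)>0$. On any interval $[x_0,x_1]$ where $\psi$ increases, $w=\zeta\psi$ increases too. There we have $|w(qx)|\leq w(x)$, and hence $\psi'\geq1$. By continuity this persists on $[x_0,\infty)$, which is impossible because $\psi$ is bounded. So $w$ and $\varphi'$ are bounded.
\end{proof}

It is noted in \cite{BCGMZ} that the TCP process is not monotone for the usual order. We need to exclude all the other preorders as well.

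\begin{Prop}\label{Prop_NoOrder}
For the function $\varphi$ of Lemma~\ref{Lem_Eigen}, case (i) of Theorem~\ref{Thm_Alt} does not occur.
\end{Prop}

\begin{proof}
Suppose that it does, and let $\Gamma$ be the closure of $\{(s,x,y):x\preceq_sy\}$. The first part of \eqref{Eq_Order} holds on $\Gamma$. We claim that $\Gamma$ is stable under the moves
\[(s,x,y)\mapsto\begin{cases}(s+t,x+t,y+t)&\text{for }t\geq0,\\(s,x,qy)&\text{if }\zeta(y)>\zeta(x),\\(s,qx,y)&\text{if }\zeta(x)>\zeta(y).\end{cases}\]
By continuity, it is enough to start from $x\preceq_sy$. Let $\xi\preceq_{s+h}\xi'$ be a coupling of $\delta_xP_h$ and $\delta_yP_h$. For small $h$, locally uniformly in $(x,y)$, the events $\xi=x+h$ and $\xi'=y+h$ both have probability greater than $1/2$. So they intersect, and iteration gives the first move. Moreover,
\[\prob(\xi\neq x+h)\leq h\zeta(x)+o(h),\qquad\prob(|\xi'-qy|\leq h)\geq h\zeta(y)+o(h).\]
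If $\zeta(y)>\zeta(x)$, it follows that $x+h\preceq_{s+h}y_h$ for some $y_h\to qy$. This gives the second move, and the third is symmetric.

Take $(s,x,y)\in\Gamma$ with $x\neq y$. Reversing the preorders and the sign of $\varphi$ if necessary, we assume $x<y$. Since $\zeta$ is non-decreasing and unbounded, there is a bounded open rectangle of values $t,u>0$ on which
\[x+t>q(y+t),\qquad\zeta(y+t)>\zeta(x+t),\qquad\zeta(x+t+u)>\zeta(q(y+t)+u).\]
Flow for a time $t$, make the second point jump, and flow again. Alternatively, after that jump, flow for a time $u$, make the first point jump, and flow again. For all large $a$, uniformly on the rectangle, these two sequences of moves give
\begin{align*}
(s_1,\,a+\Delta_1,\,a)&\in\Gamma,&\Delta_1&=x-qy+(1-q)t,&s_1&=s+a-qy+(1-q)t,\\
(s_2,\,a,\,a+\Delta_2)&\in\Gamma,&\Delta_2&=q(y-x)+(1-q)u,&s_2&=s+a-qx+(1-q)(t+u).
\end{align*}
Each $\Delta_i$ ranges over an open interval of positive numbers, and the finite sums of elements of such an interval cover a half-line.

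If $\omega=0$, then $\varphi(a+\Delta_1)\leq\varphi(a)\leq\varphi(a+\Delta_2)$. If $\omega\neq0$, fix $a,u$ and vary $t$. Then $\varphi(a+\Delta_2)-\varphi(a)$ lies on several distinct rays from the origin, so it is zero. In both cases $\varphi(a+\Delta)=\varphi(a)$ for all large $a$ and $\Delta$. Hence $\varphi$ equals a constant $k$ on a half-line.

Evaluate \eqref{Eq_Eigen} at large $x$. If $q>0$, we get $\lambda k=0$. If $q=0$, we get $\varphi(0)=k$ and $\lambda k=0$, because $\zeta$ is unbounded. So $\varphi-k$ also solves \eqref{Eq_Eigen}, and we may assume $k=0$.

If $q=0$, then $\varphi'=(\lambda+\zeta)\varphi$ with $\varphi(0)=0$, so $\varphi=0$. If $q>0$, let $[r,\infty)$ be the largest half-line on which $\varphi$ vanishes. If $\zeta>0$ on $(r,\infty)$, then \eqref{Eq_Eigen} gives $\varphi=0$ on $(qr,\infty)$, so $r=0$. Otherwise $\zeta=0$ on $[0,r]$, where $\varphi'=\lambda\varphi$ and $\varphi(r)=0$. In every case $\varphi$ is constant, a contradiction.
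\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_PDMP}]
If $\gamma<\infty$, combine Theorem~\ref{Thm_Alt}, Lemmas~\ref{Lem_Hyp} and~\ref{Lem_Eigen}, and Proposition~\ref{Prop_NoOrder}. If $\gamma=\infty$, it suffices to prove the bound for some finite $\kappa$, which we do directly.

Consider a Markovian coupling started from $x<y$, and let $\sigma$ be the first jump time of the pair. By \eqref{Eq_Markov}, the two copies have jump intensities $\zeta(X_t)$ and $\zeta(Y_t)$ in the common filtration. Hence $\prob(\sigma>t)\geq p_t(y)^2$, and
\begin{equation}\label{Eq_Lone}
\prob(\sigma\in dt,\ Y\text{ jumps alone})\geq\big(\zeta(y+t)-\zeta(x+t)\big)\,p_t(y)^2\,dt.
\end{equation}
Choose $m\geq1+2/(1-q)$ such that $l=2m/(1-q)$ satisfies $\zeta(l)>\zeta(l-1)$. Let $S$ be the non-empty set of pairs in $[0,l-1]^2$ whose distance $\Delta$ lies in $[m,m+1]$.

Start in $S$. Suppose that the first jump is made by the larger copy alone, from a level $z=(\Delta+\Delta')/(1-q)$ with $\Delta'\in[m,m+1]$. Then $z\geq l$ and $z-\Delta\leq l-1$. The new positions $z-\Delta$ and $qz$ are at distance $\Delta'$, so the pair is again in $S$. At least one unit of time has passed, during which the distance was at least $1$. By \eqref{Eq_Lone}, this event has probability at least some $p>0$, uniformly on $S$ and over all couplings.

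By right continuity, \eqref{Eq_Markov} extends to finite stopping times, so we may iterate. This gives $\prob(|X_t-Y_t|\geq1)\geq p^{t+1}$ for all $t$.
\end{proof}

\subsection{Exposure to food contaminants}\label{SSec_Food}

\begin{proof}[Proof of Corollary~\ref{Coro_Food}]
Let $\gamma$ be the true speed of the age process, and take $\kappa<\gamma$ from Theorem~\ref{Thm_PDMP}. A Markovian coupling of exposure processes induces a Markovian coupling of their ages. This proves the lower bound.

For the upper bound we follow the three phases of \cite{Bou}, replacing the first by a coupling which is not Markovian. Choose $\kappa_1\in(\kappa,\gamma)$ and $b\in(0,1/3)$ with $(1-3b)\kappa_1>\kappa$. Set $t_1=(1-3b)t$. Couple the two laws at time $t_1$ so that the ages agree except with probability $O(\e^{-\kappa_1t_1})$. When they agree, use from then on the same intake times, the same doses and the same new values of $\Theta$.

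Except with probability at most $2\e^{-\Lambda(bt)}$, there is an intake in $(t_1,t_1+bt]$ and one in $(t-bt,t]$. Just before the first intake after $t-bt$, the two amounts of contaminant then differ by at most $(X_{t_1}+\tilde X_{t_1})\e^{-\theta_*bt}$. At that intake, couple the doses so as to maximize the probability that the amounts become equal.

The mean number of intakes up to time $t$ is $O(t)$, so $\E[X_{t_1}+\tilde X_{t_1}]=O(t)$. By \eqref{Eq_Dose} and Jensen's inequality, for $t\geq1$,
\[\|\delta_zQ_t-\delta_{\tilde z}Q_t\|_{TV}\leq C\e^{-(1-3b)\kappa_1t}+2\e^{-\Lambda(bt)}+Ct^v\e^{-v\theta_*bt}.\]
The result follows with $\kappa'=(1-3b)\kappa_1$ and any $\theta_*>\kappa'/(vb)$.
\end{proof}

\end{document}
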